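\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\fro}[1]{\|#1\|_{\mathrm F}}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}

\title{Rare events in Random Geometric Graphs via transportation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the estimates of Deka, Luo and Wu for two rare events in dense spherical and Gaussian random geometric graphs with $n$ vertices in dimension $d$: (a) the graph is complete, and (b) its edge count exceeds the mean by a constant factor. Each upper bound follows from one application of Talagrand's transportation inequality and a second moment computation. The same argument shows that the probability of (a) is $\exp(-\Theta(\min(n^2,n\sqrt{d\log(e+n^2/d)},nd)))$ for all $n,d\ge2$, which closes the gap between the earlier bounds.
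\end{abstract}

\section{Introduction}

A random geometric graph (RGG) is built by giving each vertex a random position and joining the pairs whose positions are close~\cite{Gil}. In high dimensions, the positions are usually uniform points on a sphere or standard Gaussian vectors in $\bbR^d$, and closeness is measured by the inner product. Unlike in the Erd\H{o}s--R\'enyi graph, a small collective motion of the points can create many edges at once. Rare events can therefore be far more likely than they would be with independent edges.

Deka, Luo and Wu~\cite{DLW} quantified this for a fixed edge probability $p\le1/2$ and two events: the event $\cE$ that the graph is complete, and the event $\cF_\eps$ that it has at least $1+\eps$ times the expected number of edges. They found the order of $\log\bbP(\cF_\eps)$ in all dimensions. They also found the order of $\log\bbP(\cE)$ outside a window of roughly $n^{4/3}\le d\le n^2$, which they left as an open problem. Their upper bounds rest on a multiple-integral rearrangement inequality on the sphere, applied once for each vertex, and on an analysis of the resulting cap-valued and function-valued processes. A further argument covers cliques in large dimension, and comparison lemmas carry the estimates between the two models.

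In this paper, we replace these steps by a single observation. If an event has probability $e^{-K}$, then the points can be moved into it with expected total squared displacement at most $4K$. To bound $K$ from below, it remains to expand the inner products of the displaced points and apply the Cauchy--Schwarz inequality. This proves all four main theorems of~\cite{DLW} and also settles the missing window. Table~\ref{tab} lists the rates.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{||c|c|c||}
\hline
Regime & $-\log\bbP(\cE)$ & $-\log\bbP(\cF_\eps)$\\
\hline\hline
$n^2\lesssim d$ & $n^2$ & $n^2$\\
\hline
$\log n\lesssim d\lesssim n^2$ & $n\sqrt{d\log(e+n^2/d)}$ & $n\sqrt d$\\
\hline
$d\lesssim\log n$ & $nd$ & $n\sqrt d$\\
\hline
\end{tabular}
\caption{Decay rates in both models, up to constant factors.}\label{tab}
\end{table}

\subsection{Related works}

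Cliques in high dimensional RGGs were studied in~\cite{DGLU,ABL}. Precise clique estimates, for $d$ a large multiple of the squared clique size, underlie the Ramsey lower bounds of Ma, Shen and Xie~\cite{MSX} and of Hunter, Milojevi\'c and Sudakov~\cite{HMS}. These two papers project each vector onto the span of the earlier ones, and so does our Proposition~\ref{P.gram}. Our other lower bounds use the idea, taken from~\cite{DLW}, of biasing one coordinate of every point. We combine it with the Khatri--\v{S}id\'ak inequality where~\cite{DLW} takes a union bound.

Bounding the probability of an event by transporting a measure to its conditioned version is Marton's method~\cite{Mar}. The closest use of transportation for RGGs that we know is by Liu, Mohanty, Schramm and Yang~\cite{LMSY}. They apply Talagrand's inequality on a single sphere and follow its effect on an inner product, in order to control the intersection of a set with a random cap. We transport all $n$ points at once. A related principle, that inner products between two large Gaussian sets cannot concentrate near zero, appears in the work of Chakrabarti and Regev~\cite{CR}.

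\subsection{Organization of the paper}

After fixing notation in Section~\ref{S.def}, we state the theorems in Section~\ref{S.main}. Section~\ref{S.tools} collects the tools and sketches the argument. Section~\ref{S.clique} treats the complete graph and Section~\ref{S.edge} the edge count.

\subsection{Definitions and Notations}\label{S.def}

\paragraph{Random geometric graphs.} Fix $p\in(0,1/2]$, as in~\cite{DLW}. For $n,d\ge2$, let $V_1,\dots,V_n$ be independent standard Gaussian vectors in $\bbR^d$. The position $X_i$ of vertex $i$ is defined in one of two ways.
\begin{enumerate}
\item \textbf{Spherical model.} $X_i=\sqrt d\,V_i/|V_i|$, a uniform point on the sphere of radius $\sqrt d$.
\item \textbf{Gaussian model.} $X_i=V_i$.
\end{enumerate}
In either model, let $t$ be the threshold with $\bbP(\inner{X_1}{X_2}\ge t)=p$. The graph $G$ joins $i\ne j$ when $\inner{X_i}{X_j}\ge t$, and $E(G)$ is its edge set. The choice of radius does not affect the spherical graph. It ensures that $\bbE X_1X_1^{\mathsf T}=I_d$ in both models, so that the symmetric random variable
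\[
W:=\inner{X_1}{X_2}/\sqrt d
\]
has variance $1$. We write $\mu$ for the law of $X_1$.

\paragraph{Matrices.} We denote by $X$ the $n\times d$ matrix with rows $X_1,\dots,X_n$, and likewise for other configurations of $n$ points. The Frobenius and operator norms are $\fro{\cdot}$ and $\op{\cdot}$.

\paragraph{Constants.} The letters $c,C$ denote positive constants that may change from line to line. They depend only on $p$ and, where it appears, on $\eps$. We write $f\lesssim g$ for $f\le Cg$.

\section{Main Results}\label{S.main}

The first theorem gives the order of the logarithm of the clique probability.

\begin{theorem}\label{T.clique}
Let $\cE$ be the event that $G$ is complete, and put
\[
L:=\log(e+n^2/d),\qquad R:=\min\big(n^2,\,n\sqrt{dL},\,nd\big).
\]
There are $c,C>0$ such that the following hold in both models, for all $n,d\ge2$.
\begin{enumerate}
\item \textbf{Lower bound.} $\bbP(\cE)\ge\exp(-CR)$.
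\item \textbf{Upper bound.} $\bbP(\cE)\le\exp(-cR)$.
\end{enumerate}
\end{theorem}

The second does the same for the upper tail of the edge count.

\begin{theorem}\label{T.edge}
Fix $\eps>0$ with $(1+\eps)p<1$, and let $\cF_\eps:=\{|E(G)|\ge(1+\eps)p\binom n2\}$. There are $c,C>0$ such that in both models, for all $n,d\ge2$,
\[
\exp\big(-C\min(n^2,n\sqrt d)\big)\le\bbP(\cF_\eps)\le\exp\big(-c\min(n^2,n\sqrt d)\big).
\]
\end{theorem}

\begin{remark}
Theorem~\ref{T.edge} is the pair of edge deviation theorems of~\cite{DLW}. The two clique theorems there have the form of Theorem~\ref{T.clique}, with $L$ replaced by $\log n$ in the lower bound and by $\log(n^{1-o(1)}d^{-3/4}\vee e)$ in the upper bound. They follow from Theorem~\ref{T.clique}, because
\[
\log(nd^{-3/4}\vee e)\le L\le3\log n .
\]
\end{remark}

\section{Tools and Proof Outline}\label{S.tools}

\subsection{Elementary estimates}

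Write $V_i=(g_i,Y_i)$ with $g_i\in\bbR$ and $Y_i\in\bbR^{d-1}$. For $x\ge0$,
\begin{equation}\label{E.tails}
\bbP(|g_1|\ge x)\le e^{-x^2/2},\qquad
\bbP\big(g_1\ge x,\ |Y_1|^2\le2d\big)\ge\frac{e^{-(x+1)^2/2}}{2\sqrt{2\pi}}\ge e^{-x^2-3}.
\end{equation}
The first bound is standard. For the second, integrate the normal density over $[x,x+1]$ and apply Markov's inequality to $|Y_1|^2$.

\begin{lemma}\label{L.basic}
The following hold for all $d\ge2$.
\begin{enumerate}
\item[(a)] In both models, $0\le t\le\sqrt{d/p}$. In the spherical model, $t\le\gamma d$ for some $\gamma=\gamma(p)\in(0,1)$.
\item[(b)] For every $\alpha>0$ there is $\delta>0$, independent of $d$, such that in both models $\bbP(W\in I)\le\alpha$ for every interval $I$ of length $\delta$.
\item[(c)] In the spherical model, $\bbP(W\ge b)\ge e^{-4b^2-3}$ for $0<b\le\sqrt{d/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim follows from the symmetry of $W$ and Chebyshev's inequality. On the sphere, $t/d<1$ for each $d$, and $t/d\to0$ as $d\to\infty$.

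(b) For each $d$, the distribution function of $W$ is continuous, hence uniformly continuous. By the central limit theorem and the law of large numbers, these functions converge to the normal distribution function as $d\to\infty$. The limit is continuous, so the convergence is uniform, and the family is uniformly equicontinuous.

(c) By rotation invariance, $W$ has the law of $\sqrt d\,g_1/\sqrt{g_1^2+|Y_1|^2}$. If $g_1\ge2b$ and $|Y_1|^2\le2d$, this is at least $2b\sqrt d/\sqrt{4b^2+2d}\ge b$. Now use~\eqref{E.tails}.
\end{proof}

\subsection{Two classical inequalities}

The lower bounds use the following correlation inequality.

\begin{theorem}[Khatri~\cite{Kha}, \v{S}id\'ak~\cite{Sid}]\label{T.sidak}
Let $Y$ be a standard Gaussian vector in $\bbR^k$, and let $A=-A\subseteq\bbR^k$ be closed and convex. For all $y\in\bbR^k$ and $u>0$,
\[
\bbP\big(Y\in A,\ |\inner Yy|\le u\big)\ge\bbP(Y\in A)\,\bbP\big(|\inner Yy|\le u\big).
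\]
\end{theorem}

The upper bounds use concentration of measure in its transportation form.

\begin{theorem}[Talagrand~\cite{Tal}, Otto--Villani~\cite{OV}]\label{T.transport}
Let $d\ge2$, and let $\mu$ be the standard Gaussian measure on $\bbR^d$ or the uniform measure on the sphere of radius $\sqrt d$ in $\bbR^d$. For every probability density $f$ with respect to $\mu^{\otimes n}$, there is a coupling of $X\sim\mu^{\otimes n}$ and $Z\sim f\mu^{\otimes n}$ such that
\[
\bbE\sum_{i=1}^n|Z_i-X_i|^2\le4\int f\log f\,d\mu^{\otimes n}.
\]
\end{theorem}

The Gaussian case is~\cite{Tal}, with constant $2$. The sphere of radius $\sqrt d$ satisfies the logarithmic Sobolev inequality $\operatorname{Ent}_\mu(h^2)\le\frac{2d}{d-1}\int|\nabla h|^2d\mu$; see~\cite{MW}, and~\cite{Wei} for $d=2$. That inequality passes to products, and by~\cite{OV} it gives the statement with constant $2d/(d-1)\le4$, even for the geodesic distance. A textbook account is~\cite[Chapters~5 and~9]{BGL}.

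We only need the case $f=\mathbf 1_{\cA}/\bbP(\cA)$, where $\cA$ is an event of positive probability, viewed as a set of configurations. The theorem then provides a random displacement $U$ such that
\begin{equation}\label{E.move}
Z=X+U\in\cA\ \text{ almost surely},\qquad\bbE\fro U^2\le4K,\qquad\text{where }K:=-\log\bbP(\cA).
\end{equation}
Here $X$ keeps its original law, with independent rows. We assume nothing about how $U$ depends on $X$.

\subsection{Proof outline}

For the lower bounds, we make every first coordinate $g_i$ at least a large multiple of $\sqrt u$. This has probability at least $e^{-Cnu}$ and raises all inner products by at least $u$. Three choices of $u$ give the three rates that involve $d$. The rate $n^2$ comes from constraining the $\binom n2$ Gram--Schmidt coefficients of the vectors.

For the upper bounds, we show that the displacement in~\eqref{E.move} must be large. To reach $\cF_\eps$, it must change order $n^2$ inner products by order $\sqrt d$ each. To reach $\cE$, it must also raise every inner product below $-b\sqrt d$ to zero. Summing over only these pairs, with $b$ of order $\min(\sqrt L,\sqrt d)$, gains a factor $b$.

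\section{Estimating Clique Probability}\label{S.clique}

In this section we prove Theorem~\ref{T.clique}.

\subsection{Lower bounds}

Both propositions below hold in both models. The first is the biasing construction.

\begin{proposition}\label{P.bias}
For every $u\ge\sqrt d$ there is an event $\cB_u$ with $\bbP(\cB_u)\ge e^{-Cnu}$ such that, conditionally on $\cB_u$, any $k$ given vertices form a clique with probability at least $\big(1-e^{-u^2/(4d)}\big)^{\binom k2}$. Moreover, $\cB_{2d}\subseteq\cE$, so that $\bbP(\cE)\ge e^{-Cnd}$.
\end{proposition}

\begin{proof}
With $\gamma$ from Lemma~\ref{L.basic}(a), let $a=(u+2t)/(1-\gamma)\le Cu$ and
\[
\cB_u:=\big\{g_i\ge\sqrt a\ \text{ and }\ |Y_i|^2\le2d\ \text{ for all }i\big\}.
\]
By~\eqref{E.tails}, $\bbP(\cB_u)\ge e^{-n(a+3)}\ge e^{-Cnu}$.

On $\cB_u$, every pair with $|\inner{Y_i}{Y_j}|\le u$ is an edge. In the Gaussian model, this holds because $\inner{V_i}{V_j}\ge a-u\ge t$. In the spherical model, the bounds $\inner{V_i}{V_j}\ge g_ig_j(1-u/a)$ and $|V_i|^2\le g_i^2(1+2d/a)$ give
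\[
\inner{X_i}{X_j}\ge\frac{d(a-u)}{a+2d}\ge t,
\]
where the last inequality is equivalent to $a(1-t/d)\ge u+2t$. When $u=2d$, all pairs qualify, so $\cB_{2d}\subseteq\cE$.

Given $\cB_u$, the $Y_i$ are independent standard Gaussian vectors conditioned to lie in the ball $A=\{y:|y|^2\le2d\}$. For fixed $y_1,\dots,y_\ell\in A$, applying Theorem~\ref{T.sidak} $\ell$ times and then~\eqref{E.tails} yields
\[
\bbP\big(|\inner{Y_i}{y_j}|\le u\text{ for all }j\le\ell\ \big|\ Y_i\in A\big)
\ge\prod_{j\le\ell}\bbP\big(|\inner{Y_i}{y_j}|\le u\big)\ge\big(1-e^{-u^2/(4d)}\big)^\ell .
\]
Reveal the $k$ vertices one at a time and multiply these bounds over $\ell=1,\dots,k-1$.
\end{proof}

In very high dimensions, it is cheaper to pay for each edge separately.

\begin{proposition}\label{P.gram}
If $d\ge n^2$, then $\bbP(\cE)\ge e^{-Cn^2}$.
\end{proposition}

\begin{proof}
Since $\bbP(\cE)\ge e^{-Cnd}$, we may assume that $d$ exceeds a large constant depending on $p$. The Gram--Schmidt process gives orthonormal vectors $f_1,\dots,f_n$ with
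\[
V_i=\sum_{j<i}\xi_{ij}f_j+r_if_i,\qquad r_i>0 .
\]
Given $V_1,\dots,V_{i-1}$, the vector $V_i$ is standard Gaussian. Hence all the $\xi_{ij}$ and $r_i$ are independent, with $\xi_{ij}\sim\mathcal N(0,1)$ and $r_i^2\sim\chi^2_{d-i+1}$. (This is Bartlett's decomposition~\cite{Bar}.)

Put $\beta=6/\sqrt p$, and require $\xi_{ij}\in[\beta,\beta+1]$ for all $j<i$ and $r_i^2\in[d/4,2d]$ for all $i$. As $n\le\sqrt d$ and $d$ is large, each condition on $r_i$ has probability at least $1/2$ by Chebyshev's inequality. So all the conditions hold with probability at least $e^{-Cn^2}$. When they do, we have
\[
\inner{V_i}{V_j}\ge\xi_{ij}r_j\ge3\sqrt{d/p}\ge3t\quad(j<i),\qquad|V_i|^2\le n(\beta+1)^2+2d\le3d .
\]
Thus $\inner{X_i}{X_j}\ge t$ for all $j<i$ in either model.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{T.clique}]
If $d\ge n^2$, then $R=n^2$ and Proposition~\ref{P.gram} applies. Suppose that $d<n^2$, and take $u=2\sqrt{dL}$ in Proposition~\ref{P.bias}. Since $e^{-L}\le\min(1/e,d/n^2)$,
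\[
\bbP(\cE\mid\cB_u)\ge(1-e^{-L})^{\binom n2}\ge\exp(-n^2e^{-L})\ge e^{-d}\ge e^{-n\sqrt d}.
\]
Therefore $\bbP(\cE)\ge e^{-Cn\sqrt{dL}}$. This also gives $\bbP(\cE)\ge e^{-Cn^2}$, because $dL\le d+n^2\le2n^2$. The third bound, $\bbP(\cE)\ge e^{-Cnd}$, is part of Proposition~\ref{P.bias}.
\end{proof}

\subsection{Upper bounds}

Since $t\ge0$, in either model $\cE$ implies that $\inner{V_i}{V_j}\ge0$ for all $i,j$. This is the clique event of the spherical model with $p=1/2$, so it suffices to treat that case.

\begin{proposition}\label{P.cliqueUB}
Consider the spherical model with $p=1/2$. Let $b>0$ and $q:=\bbP(W\ge b)$. If $(n-1)qb\ge2\sqrt d$, then
\[
\bbP(\cE)\le\exp\big(-nb\sqrt d/200\big).
\]
\end{proposition}

\begin{proof}
Write $N=n-1$ and $m=\bbE[W\ind{W\ge b}]\ge qb$. Note that $b\le\sqrt d$, since $q>0$. Take $U$ and $K$ from~\eqref{E.move} with $\cA=\cE$, and define
\[
H_{ij}=\ind{\inner{X_i}{X_j}\le-b\sqrt d},\qquad D_i=\sum_jH_{ij},\qquad S_i=\sum_jH_{ij}X_j .
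\]
The matrix $H$ is symmetric with zero diagonal. Sum the inequalities $\inner{X_i+U_i}{X_j+U_j}\ge0$ with weights $H_{ij}$, and use $2\inner{U_i}{U_j}\le|U_i|^2+|U_j|^2$. This gives
\begin{equation}\label{E.key}
-\sum_{i,j}H_{ij}\inner{X_i}{X_j}\le2\sum_i\inner{U_i}{S_i}+\sum_iD_i|U_i|^2 .
\end{equation}
The left side has expectation $nNm\sqrt d$. We bound the expectations of the two sums on the right.

Given $X_i$, the $N$ vectors $H_{ij}X_j$ with $j\ne i$ are independent. Each has mean squared length $qd$ and, by symmetry about the axis of $X_i$, mean $-mX_i/\sqrt d$, a vector of length $m$. Hence $\bbE|S_i|^2\le Nqd+N^2m^2$. By Cauchy--Schwarz,
\[
2\,\bbE\sum_i\inner{U_i}{S_i}\le4\sqrt{Kn(Nqd+N^2m^2)} .
\]

Next, $D_i$ is binomial with mean $Nq$ and variance at most $Nq$. Rearranging $(D_i-3Nq)^2\ge0$ gives $D_i\le2Nq+(D_i-Nq)^2/(4Nq)$. Also $|U_i|^2\le4d$, because $X_i$ and $X_i+U_i$ both lie on the sphere. Therefore
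\[
\bbE\sum_iD_i|U_i|^2\le2Nq\,\bbE\fro U^2+4d\sum_i\frac{\operatorname{Var}D_i}{4Nq}\le8NqK+nd .
\]

Now take expectations in~\eqref{E.key}, divide by $nNm\sqrt d$, and use $m\ge qb$. With $\kappa=K/(nb\sqrt d)$, we obtain
\[
1\le4\sqrt{\kappa\Big(\frac{\sqrt d}{Nqb}+\frac b{\sqrt d}\Big)}+8\kappa+\frac{\sqrt d}{Nqb}\le5\sqrt\kappa+8\kappa+\frac12 .
\]
This forces $\kappa\ge1/200$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{T.clique}]
Let $\rho=n/\sqrt d$ and $b=\frac14\min(\sqrt L,\sqrt d)\ge\frac14$. Lemma~\ref{L.basic}(c) gives $q\ge e^{-L/4-3}$, so
\[
\frac{(n-1)qb}{\sqrt d}\ge\frac{\rho}{8e^3(e+\rho^2)^{1/4}} .
\]
The right side is at least $2$ once $\rho$ exceeds an absolute constant $\rho_0$. In that case, Proposition~\ref{P.cliqueUB} gives $\bbP(\cE)\le e^{-R/800}$.

If $\rho\le\rho_0$, then $L$ is bounded and $R\lesssim\min(n^2,n\sqrt d)$. Since $\cE\subseteq\cF_{1/2}$, the claim follows from the upper bound in Theorem~\ref{T.edge}, which is proved independently in Section~\ref{S.edgeUB}.
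\end{proof}

\section{Estimating Edge Deviation Probability}\label{S.edge}

We now prove Theorem~\ref{T.edge}, for the two models at once.

\subsection{Lower bounds}

\begin{proof}[Proof of the lower bound in Theorem~\ref{T.edge}]
Since $\cE\subseteq\cF_\eps$, the lower bound in Theorem~\ref{T.clique} gives $\bbP(\cF_\eps)\ge e^{-Cn^2}$. For the other rate, let $\theta=1-(1+\eps)p$ and $u=2\sqrt{d\log(2/\theta)}\ge\sqrt d$. By Proposition~\ref{P.bias} with $k=2$, given $\cB_u$ each edge is missing with probability at most $\theta/2$. By Markov's inequality, with conditional probability at least $1/2$ no more than $\theta\binom n2$ edges are missing. Hence $\bbP(\cF_\eps)\ge\frac12\bbP(\cB_u)\ge e^{-Cn\sqrt d}$.
\end{proof}

\subsection{Upper bounds}\label{S.edgeUB}

\begin{proof}[Proof of the upper bound in Theorem~\ref{T.edge}]
Take $Z=X+U$ and $K$ from~\eqref{E.move} with $\cA=\cF_\eps$. We estimate from both sides the change in the Gram matrix,
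\[
\Delta:=ZZ^{\mathsf T}-XX^{\mathsf T}=XU^{\mathsf T}+UX^{\mathsf T}+UU^{\mathsf T}.
\]

Let $\delta$ be given by Lemma~\ref{L.basic}(b) with $\alpha=\eps p/2$. For $i\ne j$,
\[
\ind{\inner{Z_i}{Z_j}\ge t}\le\ind{\inner{X_i}{X_j}\ge t-\delta\sqrt d}+\frac{|\Delta_{ij}|}{\delta\sqrt d}.
\]
Average this over the $n(n-1)$ ordered pairs. The left side averages to at least $(1+\eps)p$, because $Z\in\cF_\eps$. The indicator on the right has expectation at most $(1+\eps/2)p$. Since $\sum_{i,j}|\Delta_{ij}|\le n\fro\Delta$, we conclude that
\begin{equation}\label{E.big}
\bbE\fro\Delta\ge\tfrac12\eps p\delta\,(n-1)\sqrt d\ge\tfrac14\eps p\delta\,n\sqrt d .
\end{equation}

In the other direction, every entry of $XX^{\mathsf T}-dI_n$ has second moment at most $2d$. Indeed, it is $d$ off the diagonal, and on the diagonal it is $0$ in the spherical model and $2d$ in the Gaussian model. Hence
\[
\bbE\op X^2=\bbE\op{XX^{\mathsf T}}\le d+\bbE\fro{XX^{\mathsf T}-dI_n}\le d+2n\sqrt d .
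\]
As $\fro\Delta\le2\op X\fro U+\fro U^2$, Cauchy--Schwarz and~\eqref{E.move} give
\begin{equation}\label{E.small}
\bbE\fro\Delta\le4\sqrt{K(d+2n\sqrt d)}+4K .
\end{equation}

Combine~\eqref{E.big} and~\eqref{E.small}, and divide by $n\sqrt d$. With $\kappa=K/\min(n^2,n\sqrt d)$, we get
\[
\frac{\eps p\delta}4\le4\sqrt{\frac K{n^2}+\frac{2K}{n\sqrt d}}+\frac{4K}{n\sqrt d}\le4\sqrt{3\kappa}+4\kappa .
\]
So $\kappa$ is bounded below by a positive constant depending only on $p$ and $\eps$, as required.
\end{proof}

\end{document}
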